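\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Computable Categoricity and Computable Dimension for Algebraic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Shlapentokh proved that a computable algebraic field with a splitting algorithm is computably categorical iff its orbit relation is computable. For each of the two implications, we replace the splitting algorithm by a hypothesis which is necessary as well as sufficient. This yields a criterion for computable categoricity on a class of fields where that property is $\Pi^0_4$-complete, and where the only computable dimensions are $1$ and $\omega$. We also show that outside this class, algebraic fields realize every finite computable dimension greater than $1$.
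\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{computable dimension} of a structure is the number of its computable presentations, counted up to computable isomorphism. A structure of dimension $1$ is \emph{computably categorical}. Fields supplied the first examples of the failure of this property, in the work of Fr\"ohlich and Shepherdson \cite{FS56}. For linear orders and Boolean algebras, computable categoricity has a simple algebraic description, and its failure forces the dimension to be $\omega$. Goncharov \cite{G80} discovered, however, that there are structures of every finite dimension. Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS} transferred such examples to fields, by a coding which requires infinite transcendence degree.

Our concern is with fields which are algebraic over their prime subfields. The \emph{orbit relation} $B_F$ of such a field $F$ consists of the pairs $(a,b)$ for which an automorphism of $F$ carries $a$ to $b$. Miller and Shlapentokh \cite{MS} showed that when $F$ has a splitting algorithm, it is computably categorical exactly if $B_F$ is computable, and that it is then relatively computably categorical. Hirschfeldt, Kramer, Miller, and Shlapentokh \cite{HKMS} showed that each implication of that equivalence can fail when there is no splitting algorithm. They characterized relative computable categoricity for algebraic fields, but found that it differs from computable categoricity, which is $\Pi^0_4$-complete for these fields. Any criterion for the latter property must therefore be complicated, although it was remarked in \cite{MS} that a structural criterion of complexity $\Pi^0_4$ might still exist.

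We give such a criterion for a large class of fields. Write $F$ as the union of a computable chain of finitely generated subfields $F_k$. For each computable function $t$, the embeddings of $F_k$ into $F_{t(k)}$ give a decidable approximation to $B_F$. We say that $F$ \emph{confirms its true conjugates} if, for some $t$, these approximations never miss a pair in $B_F$. It \emph{rejects its false conjugates} if, for every $t$, one can compute from $a$ a stage after which they contain no incorrect pair $(a,b)$. (See Definition \ref{defn:main}.) Theorem \ref{thm:main} states that a field with the first property is computably categorical iff it has the second, and that otherwise its dimension is $\omega$.

The theorem of \cite{MS} is a special case. Moreover, we obtain the exact range of validity of each of its halves. A computably categorical algebraic field has computable orbit relation iff it confirms its true conjugates, and an algebraic field with computable orbit relation is computably categorical iff it rejects its false conjugates. The criterion covers all rigid algebraic fields, and we use it to prove that computable categoricity is already $\Pi^0_4$-complete for these. Thus it recognizes computably categorical fields to which neither the criterion of \cite{MS} nor that of \cite{HKMS} applies.

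It is natural to ask whether the statement about dimension, at least, holds for all algebraic fields. An early abstract of \cite{HKMS}, found on its first author's web page, announced that it does. That claim is absent from the published abstract, and we know of no proof or refutation in the literature. Theorem \ref{thm:dim} refutes it: for every $n\geq 1$ there is a computable field of real algebraic numbers with computable dimension exactly $n$.

Sections \ref{sec:computability} and \ref{sec:fields} collect the known results which we need, and Section \ref{sec:examples} builds the fields used in all our examples. The approximations to $B_F$ are introduced in Section \ref{sec:approx}, and the criterion is proven in Section \ref{sec:main}. We apply it to rigid fields in Section \ref{sec:rigid}. Section \ref{sec:dim}, which can be read directly after Section \ref{sec:examples}, treats finite dimension.

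\section{Background in Computability}
\label{sec:computability}

Our notation follows \cite{S87}. In particular, $\phi_e$ is the $e$-th partial computable function, $W_e$ is its domain, and a further subscript $s$ indicates $s$ steps of computation. Computable sequences of finite sets are always given by canonical indices. The set $\{e: W_e\text{ is computable}\}$ is $\Sigma^0_3$-complete \cite[\S IV.3]{S87}.

A computable structure is \emph{relatively computably categorical} if each copy of it with domain $\omega$ computes an isomorphism onto it. By \cite{AKMS,Chis}, this is a $\Sigma^0_3$ property of an index for the structure. We also use the following sufficient condition for infinite dimension.

\begin{thm}[Goncharov \cite{G82}]
\label{thm:Goncharov}
If two computable structures are isomorphic by a $\Delta^0_2$ map, but not by any computable map, then their computable dimension is $\omega$.
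\end{thm}

\section{Useful Results on Fields}
\label{sec:fields}

A computable field $F$ has a \emph{splitting algorithm} if irreducibility in $F[X]$ is decidable. Two elements of an algebraic field are \emph{conjugate} if they share a minimal polynomial over the prime subfield. As in \cite{MS}, conjugates are called \emph{true} or \emph{false} according as they do or do not lie in the same orbit, and the \emph{conjugacy function} counts the conjugates in $F$ of each element. A splitting algorithm makes the conjugacy function computable.

The next lemma can be found in \cite[\S 3]{MS}; see also \cite[Lemma 2.10]{M09}.

\begin{lemma}
\label{lemma:endo}
An embedding between isomorphic algebraic fields is surjective. Two algebraic fields are isomorphic provided that each finitely generated subfield of either one embeds into the other.
\end{lemma}

Whenever we consider a computable algebraic field $F$, we fix a chain of subfields $F_0\subseteq F_1\subseteq\cdots$ with union $F$, where $F_0$ is the prime subfield and $F_k=F_0(z_k)$ for a computable sequence $z_0,z_1,\ldots$. We also fix a computable list $x_0,x_1,\ldots$ of all elements of $F$, possibly with repetitions, such that $x_k\in F_k$, and we put $X_k=\{x_0,\ldots,x_k\}$. Our results hold for every such choice. By Kronecker's algorithms (see \cite[\S 2]{M09}), the subfields $F_k$ are uniformly computable, and the finite set of embeddings $F_k\to F_m$ can be computed from $k$ and $m$. The embeddings $F_k\to F$ also form a finite set, which in general we can only enumerate.

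\begin{lemma}
\label{lemma:Konig}
For each $n$ there is a number $K(n)\geq n$ such that, for $k\geq K(n)$, every embedding $F_k\to F$ agrees on $F_n$ with some automorphism of $F$.
\end{lemma}
\begin{proof}
If an embedding $F_n\to F$ extends to every $F_k$, then K\"onig's Lemma extends it to all of $F$, and the extension is an automorphism by Lemma \ref{lemma:endo}. Take $K(n)$ so large that none of the finitely many other embeddings $F_n\to F$ extends to $F_{K(n)}$.
\end{proof}

\section{A Family of Examples}
\label{sec:examples}

The device of distinguishing conjugates by adjoining roots of suitable polynomials is familiar from \cite{M09,MS,HKMS}. We need a version in which every computable copy of the resulting field can be described. We work inside a computable presentation of the real algebraic numbers.

Let $p_0,p_1,\ldots$ be a computable sequence of primes taking only finitely many values. Compute distinct primes $r_i\equiv 1\pmod{2p_i}$, and let $L_i$ be the subfield of degree $p_i$ in the $r_i$-th cyclotomic field. Each $L_i$ is real. Their compositum $L$ has Galois group
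$$\Gamma=\prod_{i\in\omega}\Z/p_i\Z$$
over $\Q$, which we write additively. Given a computable sequence of finite sets $I_s\subseteq\omega$, let $E_s$ be the compositum of the $L_i$ with $i\in I_s$, and let $\Gamma_s=\prod_{i\in I_s}\Z/p_i\Z$ be its Galois group.

Compute distinct odd primes $q_s$, different from all the $p_i$. For each $s$ compute a prime $\ell_s\neq q_s$ which is congruent to $1$ modulo every $r_i$ with $i\in I_s$, and hence splits completely in $E_s$. By the Chinese Remainder Theorem, some algebraic integer $a_s\in E_s$ has valuation $1$ at one prime above $\ell_s$ and valuation $0$ at the others. We find one by searching for an algebraic integer whose norm is divisible by $\ell_s$ exactly once. For $\sigma\in\Gamma_s$, the \emph{tag} $\theta_{s,\sigma}$ is the real $q_s$-th root of $\sigma(a_s)$.

\begin{lemma}
\label{lemma:tags}
No tag lies in the field generated by $L$ and all the other tags.
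\end{lemma}
\begin{proof}
Recall that for $q$ prime, $X^q-a$ is irreducible over any field which contains $a$ but no root of this polynomial. Let $E'$ be generated over $E_s$ by the tags $\theta_{s,\sigma'}$ with $\sigma'\neq\sigma$, and let $\mathfrak p$ be the prime of $E_s$ above $\ell_s$ which divides $\sigma(a_s)$. The polynomials $X^{q_s}-\sigma'(a_s)$ are separable modulo $\mathfrak p$, so $\mathfrak p$ is unramified in $E'$. Hence $\sigma(a_s)$ has valuation $1$ at a prime of $E'$, and $\theta_{s,\sigma}$ has degree $q_s$ over $E'$.

Now adjoin the fields $L_i$, and then the remaining tags, one at a time. All the fields involved are real, so each step has degree $1$, $p_i$, or $q_{s'}$ with $s'\neq s$. Every element so obtained therefore has degree prime to $q_s$ over $E'$.
\end{proof}

Consequently each $\gamma\in\Gamma$ extends, one tag at a time, to an automorphism $\hat\gamma$ of the field generated by $L$ and all the tags, with
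$$\hat\gamma(\theta_{s,\sigma})=\theta_{s,\,\gamma\res I_s+\sigma}.$$
Since real roots of odd order are unique, an embedding into $\R$ which agrees with $\gamma$ on $E_s$ has no other possible value at $\theta_{s,\sigma}$.

For a sequence $S$ of sets $S_s\subseteq\Gamma_s$, let $F(S)$ be generated over $L$ by the tags $\theta_{s,\sigma}$ with $\sigma\in S_s$. If $S$ is uniformly c.e., then $F(S)$ is a c.e.\ subfield of the real algebraic numbers, and an injective enumeration turns it into a computable field.

\begin{lemma}
\label{lemma:copies}
Let $S$ and $S'$ be uniformly c.e.
\begin{enumerate}
\item The isomorphisms $F(S)\to F(S')$ are the restrictions of those $\hat\gamma$ with $\gamma\res I_s+S_s=S'_s$ for all $s$. Such an isomorphism is computable iff $\gamma$ is.
\item Every computable copy of $F(S)$ is computably isomorphic to $F(S'')$ for some uniformly c.e.\ sequence $S''$.
\end{enumerate}
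\end{lemma}
\begin{proof}
Since $L$ is normal, (1) follows from Lemma \ref{lemma:tags} and the remarks after it. For (2), let $M$ be computable and let $\psi:F(S)\to M$ be any isomorphism. Search for an embedding of each $L_i$ into $M$. Because $\Gamma$ is the full product, these embeddings combine to a computable embedding $\iota:L\to M$, of the form $\psi\circ\gamma^{-1}$ with $\gamma\in\Gamma$. Put $S''_s=\gamma\res I_s+S_s$. Then $\psi\circ\hat\gamma^{-1}$ is an isomorphism $F(S'')\to M$ extending $\iota$. By Lemma \ref{lemma:tags}, $\sigma\in S''_s$ iff $\iota(\sigma(a_s))$ has a $q_s$-th root in $M$, so $S''$ is uniformly c.e. The isomorphism sends $\theta_{s,\sigma}$ to the unique such root, so it is computable.
\end{proof}

\section{Approximating the Orbit Relation}
\label{sec:approx}

We return to an arbitrary computable algebraic field $F$. For a function $t:\omega\to\omega$, let
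$$B^t_k=\{(a,j(a)) : a\in F_k\text{ and $j$ is an embedding }F_k\to F_{t(k)}\}.$$
When $t$ is computable, these relations are computable uniformly in $k$.

\begin{defn}
\label{defn:main}
The field $F$ \emph{confirms its true conjugates} if there is a computable $t$ such that
$$B_F\cap(X_k\times X_k)\subseteq B^t_k\quad\text{for all }k.$$
We then call $t$ a \emph{confirming function}. The field $F$ \emph{rejects its false conjugates} if for every computable $t$ there is a computable $h:F\to\omega$ such that
$$(a,b)\in B^t_k\ \ \&\ \ k\geq h(a)\quad\Longrightarrow\quad (a,b)\in B_F.$$
\end{defn}

By Lemma \ref{lemma:Konig}, some function $h$ always satisfies the last implication, and only its computability is at issue. It is important that $h$ may depend on $t$, and need not do so effectively.

\begin{lemma}
\label{lemma:confirm}
If $B_F$ is computable, or if one can compute from each $a\in F$ a finite set containing its orbit, then $F$ confirms its true conjugates. If $F$ confirms its true conjugates, then $B_F$ is co-c.e.
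\end{lemma}
\begin{proof}
Suppose $B_F$ is computable. For each $(a,b)\in B_F\cap(X_k\times X_k)$, search for an embedding $F_k\to F$ with $a\mapsto b$, and choose $t(k)$ so that $F_{t(k)}$ contains the images of all these embeddings. Under the second hypothesis, choose $t(k)$ so that $F_{t(k)}$ contains the orbit of $z_k$. Finally, if $t$ is a confirming function, then by Lemma \ref{lemma:Konig}, $(a,b)\notin B_F$ iff there is a $k$ with $a,b\in X_k$ and $(a,b)\notin B^t_k$.
\end{proof}

In particular, the first property in Definition \ref{defn:main} holds of all fields with splitting algorithms, all normal fields, and all rigid fields.

\section{Fields without Splitting Algorithms}
\label{sec:main}

\begin{thm}
\label{thm:main}
For a computable algebraic field $F$ which confirms its true conjugates, the following are equivalent.
\begin{enumerate}
\item $F$ is computably categorical.
\item $F$ has finite computable dimension.
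\item $F$ rejects its false conjugates.
\end{enumerate}
When these hold, $B_F$ is computable.
\end{thm}
\begin{proof}
Fix a confirming function $t_0$. Clearly (1) implies (2).

Assume (3), and let $h_0$ be the function which it provides for $t_0$. For any $k\geq h_0(a)$ with $a,b\in X_k$, we have $(a,b)\in B_F$ iff $(a,b)\in B^{t_0}_k$. So $B_F$ is computable. To prove (1), let $M\cong F$ be computable. We compute embeddings $u_k:F_k\to M$ and a function $t$, starting with the unique $u_0$. Given $u_k$, search for a number $m$ and embeddings $v:F_m\to M$ and $\sigma:F_{k+1}\to F_m$ such that:
\begin{itemize}
\item $u_k(F_k)\subseteq v(F_m)$, so that $j_k=v^{-1}\circ u_k$ embeds $F_k$ into $F_m$; and
\item $\sigma$ agrees with $j_k$ on $F_{n_k}$, where $n_k$ is the greatest $n\leq k$ with $(z_n,j_k(z_n))\in B_F$.
\end{itemize}
The search ends, because for large $m$ we may take $v$ to be a restriction of a fixed isomorphism $F\to M$, and $\sigma$ a restriction of an automorphism. Put $u_{k+1}=v\circ\sigma$ and $t(k)=m$. Then $u_{k+1}$ agrees with $u_k$ on $F_{n_k}$.

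Now apply (3) to this $t$, obtaining $h$. If $k\geq\max(n,h(z_n))$, then $n_k\geq n$, so $u_k\res F_n$ has reached its final value. Hence $\lim_k u_k$ is a computable embedding $F\to M$, and it is onto by Lemma \ref{lemma:endo}.

Finally assume (2). By Lemma \ref{lemma:confirm}, $B_F$ is co-c.e., and we apply Proposition \ref{prop:diag} below twice. First let
$$Y_k=\{a\in X_k : (\exists b\in X_k)\ (a,b)\in B^{t_0}_k-B^{t_0}_{k+1}\}.$$
The pairs occurring here lie outside $B_F$, since $t_0$ is a confirming function. So the proposition gives a computable $h$ with $a\notin Y_k$ for $k\geq h(a)$. Suppose that $k\geq h(a)$ and $a,b\in X_k$. If $(a,b)\in B^{t_0}_k$, then $(a,b)\in B^{t_0}_{k'}$ for all $k'\geq k$, whence $(a,b)\in B_F$ by Lemma \ref{lemma:Konig}. The converse holds by the choice of $t_0$. Thus $B_F$ is computable.

Next, for an arbitrary computable $t$, let $Y_k$ be the set of those $a\in X_k$ which are moved out of their orbits by some embedding $F_k\to F_{t(k)}$. We now know this to be a computable sequence. The proposition gives a function $h$, which we increase so that $a\in X_{h(a)}$ for all $a$. This $h$ is as required in (3).
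\end{proof}

The remaining proposition uses the technique of \cite{MS}, in which a copy of $F$ is built by repeatedly altering a partial isomorphism. Our subfields $F_k$ need not be invariant under embeddings, however, so one alteration may undo the work of another. We therefore impose restraints, in the manner of the Sacks preservation strategy (see \cite{S87}).

\begin{prop}
\label{prop:diag}
Let $F$ be a computable algebraic field of finite computable dimension, with $B_F$ co-c.e. Let $Y_k\subseteq X_k$ be a computable sequence of finite sets such that each $a\in Y_k$ is moved out of its orbit by some embedding $F_k\to F$. Then there is a computable $h$ such that $a\notin Y_k$ whenever $k\geq h(a)$.
\end{prop}
\begin{proof}
Suppose there is no such $h$. Then $F$ is not normal, and so is infinite. We will contradict Theorem \ref{thm:Goncharov}.

We first prepare embeddings which respect a given restraint. For $n\leq k$ and $a\in Y_k$, find an embedding $j:F_k\to F$ with $(a,j(a))\notin B_F$. Then run two searches in parallel. The first waits for $(z_n,j(z_n))$ to appear in the complement of $B_F$. The second looks for an embedding $j':F_k\to F$ which fixes $F_n$ pointwise and has $(a,j'(a))\notin B_F$. If the first search never ends, then $j$ agrees on $F_n$ with an automorphism $\sigma$, and $\sigma^{-1}\circ j$ shows that the second one ends. If the second ends first, call $(n,k,a)$ \emph{usable}, with \emph{associated embedding} $j'$. Usability is decidable, and $(n,k,a)$ is usable whenever $a\in Y_k$ and $k\geq K(n)$.

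We will compute numbers $0=k_0<k_1<\cdots$ and embeddings $j_s:F_{k_s}\to F_{k_{s+1}}$. Let $M$ be the direct limit, with canonical maps $f_s:F_{k_s}\to M$, so that $f_{s+1}\circ j_s=f_s$. We name each element $f_s(a)$ of $M$ by the pair $\la s,a\ra$ with $s$ least. Then $M$ is a computable field on a computable set of names, and $f_s$ is known at the start of stage $s$. By Lemma \ref{lemma:endo}, $M\cong F$. The requirements are
$$\mR_e:\quad \phi_e\text{ is not an isomorphism from $M$ onto }F.$$
Each is initially \emph{unsatisfied}.

At stage $s$, for $e\leq s$, let $l(e,s)$ be the greatest $l\leq s$ such that $\phi_{e,s}(f_s(x_i))$ converges for all $i<l$. The restraint $r(e,s)$ is $l(e,s)$ if $\mR_e$ is unsatisfied. If $\mR_e$ is satisfied and last acted at stage $s'$, the restraint is $k_{s'+1}$. Put
$$n(e,s)=\max(\{e\}\cup\{r(i,s): i<e\}),$$
and note that $n(e,s)\leq k_s$. An \emph{opportunity of height $k$} for an unsatisfied $\mR_e$, with $e\leq s$, is a usable triple $(n(e,s),k,x_i)$ with $k\geq k_s$ and $i<l(e,s)$. Let $k_{s+1}$ be the least $m>k_s$ for which one of the following holds.
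\begin{enumerate}
\item[(a)] No requirement has an opportunity of height $<m$.
\item[(b)] For the least $e$ such that $\mR_e$ has opportunities of height $<m$, the embedding associated to one of them maps $F_{k_s}$ into $F_m$.
\end{enumerate}
Such an $m$ exists, since if there is any opportunity at all, then (b) holds for all large $m$.

In case (a), let $j_s$ be the inclusion. In case (b), $\mR_e$ \emph{acts}. Take an opportunity $(n,k,a)$ as in (b), with associated embedding $j$, and let $c=\phi_e(f_s(a))$. Since $a$ and $j(a)$ lie in different orbits, at least one of $(a,c)$ and $(j(a),c)$ lies outside $B_F$, and we wait until one of them is seen to do so. If it is $(a,c)$, let $j_s$ be the inclusion and let $w_e=a$. Otherwise let $j_s=j\res F_{k_s}$ and $w_e=j(a)$. Either way, $j_s$ fixes $F_{n(e,s)}$ pointwise, $w_e\in F_{k_{s+1}}$, and
\begin{equation}
\label{eq:win}
(w_e,\ \phi_e(f_{s+1}(w_e)))\notin B_F.
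\end{equation}
Declare $\mR_e$ satisfied, and every $\mR_i$ with $i>e$ unsatisfied. This ends the stage.

We show by induction that each $\mR_e$ acts finitely often and that $\lim_s r(e,s)$ is finite. Choose $s_0>e$ so that, from stage $s_0$ on, no $\mR_i$ with $i<e$ acts and $n(e,s)$ has a constant value $n$. If $\mR_e$ is satisfied at any stage $\geq s_0$, then it stays satisfied with constant restraint, and never acts again.

Otherwise, $f_{s+1}$ agrees with $f_s$ on $F_{l(e,s)}$ for all $s\geq s_0$, so $l(e,s)$ is nondecreasing from then on. Suppose it is unbounded. Given $a=x_i$, with $i$ least, find the first $s\geq s_0$ with $l(e,s)>i$, and set $h(a)=\max(k_s,K(n))$. If $a\in Y_k$ for some $k\geq h(a)$, take $s'\geq s$ with $k_{s'}\leq k<k_{s'+1}$. At stage $s'$, the triple $(n,k,a)$ is an opportunity for $\mR_e$ of height $<k_{s'+1}$. So a requirement of index $\leq e$ acts at that stage, which is impossible. Thus $h$ is a computable function of the kind assumed not to exist. Hence $l(e,s)$ is bounded, completing the induction.

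Since an action of $\mR_e$ fixes $F_e$, the limit $f=\lim_s f_s$ exists. It is a $\Delta^0_2$ embedding $F\to M$, hence an isomorphism. If $\mR_e$ is eventually unsatisfied forever, then $\phi_e$ diverges at $f(x_l)$, where $l=\lim_s l(e,s)$. If it is eventually satisfied forever, then its restraint preserves \eqref{eq:win} after its last action. In that case $\phi_e\circ f$ moves $w_e$ out of its orbit, and is not an automorphism. So every $\mR_e$ holds, and Theorem \ref{thm:Goncharov} shows that $F$ has dimension $\omega$, a contradiction.
\end{proof}

Combining Theorem \ref{thm:main} with Lemma \ref{lemma:confirm}, we obtain statements about all computable algebraic fields.

\begin{cor}
\label{cor:exact}
Let $F$ be a computable algebraic field.
\begin{enumerate}
\item If $F$ is computably categorical, then $B_F$ is computable iff $F$ confirms its true conjugates.
\item If $B_F$ is computable, then $F$ is computably categorical iff $F$ rejects its false conjugates.\qed
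\end{enumerate}
\end{cor}

To recover the theorem of \cite{MS}, suppose that $F$ has a splitting algorithm, or merely a computable conjugacy function. Then $F$ confirms its true conjugates, so computable categoricity makes $B_F$ computable. Conversely, we can list all embeddings $F_k\to F$. If $B_F$ is computable, Lemma \ref{lemma:Konig} therefore lets us find, for each $a$, a number $k=h(a)$ such that $a\in F_k$ and none of these embeddings moves $a$ out of its orbit. This one function $h$ serves for every $t$, so $F$ is computably categorical.

\section{Rigid Fields}
\label{sec:rigid}

For a rigid field, $B_F$ is equality, and condition (3) of Theorem \ref{thm:main} is visibly $\Pi^0_4$. We now show that it cannot be simplified. This sharpens the completeness theorem of \cite{HKMS}.

Let $V\subseteq U$ be c.e.\ sets, enumerated so that $V_k\subseteq U_k\subseteq\{0,\ldots,k-1\}$. In Section \ref{sec:examples}, take every $p_i=2$ and $I_{2x}=I_{2x+1}=\{x\}$. Let $F_{U,V}=F(S)$, where
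$$S_{2x}=\begin{cases}\{0,1\}&\text{if }x\in V,\\ \{0\}&\text{otherwise,}\end{cases}
\qquad
S_{2x+1}=\begin{cases}\{0\}&\text{if }x\in U,\\ \emptyset&\text{otherwise.}\end{cases}$$

\begin{lemma}
\label{lemma:UV}
The field $F_{U,V}$ is rigid. It is computably categorical iff for every computable $t$ there is a computable $h$ such that $x\notin V_{t(k)}-U_k$ whenever $k\geq h(x)$.
\end{lemma}
\begin{proof}
An automorphism could be nontrivial on $L_x$ only if $x\in V-U$, so the field is rigid. Let $F_k$ be generated by $L_x$ and $\theta_{2x,0}$ for $x<k$, by $\theta_{2x,1}$ for $x\in V_k$, and by $\theta_{2x+1,0}$ for $x\in U_k$. For $x<k\leq m$, Lemma \ref{lemma:tags} shows that some embedding $F_k\to F_m$ is nontrivial on $L_x$ iff $x\in V_m-U_k$. Moreover, for $n\leq k$, such an embedding fixes $F_n$ iff it fixes each $L_x$ with $x<n$. Both in the stated condition and in Definition \ref{defn:main}, it suffices to consider functions with $t(k)\geq k$. So the stated condition says that $F_{U,V}$ rejects its false conjugates, and Corollary \ref{cor:exact} applies.
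\end{proof}

The condition in the lemma is reminiscent of Lachlan's small subsets (see \cite[\S X.4]{S87}). We control it by the usual tree of guesses about totality.

\begin{thm}
\label{thm:rigid}
Computable categoricity is $\Pi^0_4$-complete within the class of rigid computable algebraic fields. Some field in this class is computably categorical but not relatively computably categorical.
\end{thm}
\begin{proof}
Let $P$ be $\Pi^0_4$. From $e$ we can compute a uniformly c.e.\ sequence $C_0,C_1,\ldots$ such that $e\in P$ iff every $C_i$ is computable. We build $U$ and $V$ uniformly from this sequence.

Define $\delta_s\in\{0,1\}^s$ recursively. Given $\alpha=\delta_s\res i$, let $s^-$ be the last stage before $s$ with $\alpha0\subseteq\delta_{s^-}$, or $0$ if there is none. Put $\delta_s(i)=0$ iff $\phi_{i,s}(k)$ converges to a value $<s$ for every $k\leq s^-$. An \emph{$\alpha$-stage} is a stage $s$ with $\alpha\subseteq\delta_s$. Let $\delta$ be the leftmost path each of whose initial segments $\alpha$ has infinitely many $\alpha$-stages, where $0$ lies to the left of $1$. If $\phi_i$ is total, then $\delta(i)=0$.

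The \emph{current column} of $\alpha$ at stage $s$ is $\{\la\alpha,m,y\ra:y\in\omega\}$, where $m$ is the number of $s'\leq s$ with $\delta_{s'}$ to the left of $\alpha$. At each $\alpha$-stage $s$, we enumerate into $V$ those elements of this column which entered $U$ at earlier stages. We also enumerate into $U$ those elements $\la\alpha,m,y\ra<s$ of the column with $y\in C_{|\alpha|,s}$. Each $\alpha\subset\delta$ has a final column, on which $U$ is a copy of $C_{|\alpha|}$.

Suppose $F_{U,V}$ is computably categorical, and let $\alpha=\delta\res i$. Let $t(k)$ be the first $\alpha$-stage after $k+1$, and take $h$ from Lemma \ref{lemma:UV}. If an element $x$ of the final column of $\alpha$ enters $U$ at stage $k+1$, then $x\in V_{t(k)}-U_k$, so $k<h(x)$. Hence $C_i$ is computable.

Conversely, suppose every $C_i$ is computable. Let $t=\phi_i$ be total and $\alpha=\delta\res i$. If $x$ lies in a column of a node extending $\alpha0$, then it lies in no set $V_{t(k)}-U_k$. Indeed, if it enters $U$ at an $\alpha0$-stage $s>k$, then it can enter $V$ only at a later $\alpha0$-stage, and every such stage exceeds $t(k)$. Put $h(x)=0$ for these $x$.

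On the union of the other columns, $U$ is computable. The nodes to the left of $\alpha0$ contribute finitely many elements altogether. Each column of a node to the right of $\alpha0$ is abandoned at a stage which we can find. The initial segments of $\alpha$ use finitely many columns, on each of which $U$ is finite or a copy of some $C_j$. So for $x$ in these other columns, we may let $h(x)$ be the stage at which $x$ enters $U$, or $0$ if it never does. By Lemma \ref{lemma:UV}, $F_{U,V}$ is computably categorical.

This proves completeness. The last assertion follows because relative computable categoricity is $\Sigma^0_3$.
\end{proof}

\section{Fields of Finite Computable Dimension}
\label{sec:dim}

Without its hypothesis, Theorem \ref{thm:main} loses even the equivalence of (1) with (2).

\begin{thm}
\label{thm:dim}
For every integer $n\geq1$, there is a computable algebraic extension of $\Q$, embeddable in $\R$, whose computable dimension is $n$.
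\end{thm}

We begin by reducing the theorem to linear algebra. With $\Gamma$ as in Section \ref{sec:examples}, let $H_0,H_1,\ldots$ be a computable sequence of finite subgroups of $\Gamma$, whose elements have finite support and are given explicitly. A \emph{character} is a homomorphism $\Gamma\to\Q/\Z$ depending on finitely many coordinates. Call it \emph{stable} if it vanishes on all but finitely many $H_k$. Let $\A$ be the group of computable sequences $\vec h\in\prod_k H_k$. Let $\A_0$ be the subgroup of those $\vec h$ for which some computable $\gamma\in\Gamma$ satisfies
\begin{equation}
\label{eq:sum}
\chi(\gamma)=\sum_k\chi(h_k)\quad\text{for every stable character }\chi.
\end{equation}

\begin{lemma}
\label{lemma:index}
Some computable field $F(S)$ has computable dimension $[\A:\A_0]$.
\end{lemma}
\begin{proof}
Take $I_s=\{0,\ldots,s-1\}$, and let $T_s$ be the image of $\sum_{k\geq s}H_k$ in $\Gamma_s$. For $\vec h\in\A$, define a uniformly c.e.\ sequence by
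$$S^{\vec h}_s=(h_0+\cdots+h_{s-1})\res s+T_s.$$
The field we want is $F(S^{\vec 0})$.

The sets $\{\gamma:\gamma\res s\in S^{\vec h}_s\}$ are closed, nonempty, and decreasing in $s$, so their intersection $C(\vec h)$ is nonempty. We claim that $\gamma\in C(\vec h)$ iff \eqref{eq:sum} holds. A stable character factors through $\Gamma_s/T_s$ for all large $s$, which gives one direction. For the other, every character of $\Gamma_s/T_s$ vanishes on all $H_k$ with $k\geq s$. By \eqref{eq:sum}, it therefore vanishes at $\gamma-(h_0+\cdots+h_{s-1})$, and so this element is zero in $\Gamma_s/T_s$.

By Lemma \ref{lemma:copies}, the isomorphisms $F(S^{\vec h})\to F(S^{\vec h'})$ correspond to the elements of $C(\vec h'-\vec h)$. So these fields are always isomorphic, and they are computably isomorphic iff $\vec h'-\vec h\in\A_0$.

It remains to see that there are no other computable copies. By Lemma \ref{lemma:copies}, we need only consider $F(S')$, where $S'$ is uniformly c.e.\ and $S'_s=\gamma\res s+T_s$ for some possibly noncomputable $\gamma$. Compute elements $\sigma_s\in S'_s$ and extend them by zeros to elements of $\Gamma$, so that $\sigma_0=0$. Since $(\sigma_{s+1}-\sigma_s)\res s\in T_s$, we can search for an expression
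$$\sigma_{s+1}-\sigma_s=d_s+\sum_{k\geq s}h_{s,k},$$
in which $d_s\res s=0$, $h_{s,k}\in H_k$, and the sum is finite. Put $h_k=\sum_{s\leq k}h_{s,k}$ and $d=\sum_s d_s$. Both $\vec h$ and $d$ are computable, and
$$\sigma_m=\sum_{s<m}d_s+\sum_{k<m}h_k+\sum_{s<m\leq k}h_{s,k}.$$
Restricting to $\Gamma_m$ gives $S'_m=d\res m+S^{\vec h}_m$ for every $m$. Thus $\hat d$ is a computable isomorphism $F(S^{\vec h})\to F(S')$.
\end{proof}

Now fix a prime $p$. A \emph{vector} is an element of $\F_p^\omega$ with finite support, given explicitly. We write $\bfe_x$ for the $x$-th unit vector, $\one$ for the constant sequence with value $1$, and $\chi\cdot y=\sum_x\chi(x)y(x)$. Given vectors $g_0,g_1,\ldots$ and a set $D\subseteq\omega$, call a pair $(\varepsilon,y)\in\F_p^\omega\times\F_p^\omega$ a \emph{solution} if
$$\chi\cdot y+\sum_k\varepsilon(k)\,(\chi\cdot g_k)=0$$
for every vector $\chi$ which vanishes on $D$ and has $\chi\cdot g_k=0$ for almost all $k$.

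\begin{prop}
\label{prop:linear}
There are a computable sequence of vectors $g_k$ and a c.e.\ set $D$ with the following properties.
\begin{enumerate}
\item There is no computable $y$ for which $(\one,y)$ is a solution.
\item For each computable $\varepsilon$, there are $c\in\F_p$ and a vector $y$ such that $(\varepsilon-c\one,y)$ is a solution.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:dim} from Proposition \ref{prop:linear}]
For $n=1$, take $\Q$. If $n=p$ is prime, take $\Gamma=\F_p^\omega$, and let $H_k$ be spanned by $g_k$ and the $\bfe_x$ with $x$ enumerated into $D$ by stage $k$. The stable characters correspond exactly to the vectors $\chi$ in the definition of a solution. For $\vec h\in\A$, we can compute $\varepsilon$ so that $h_k-\varepsilon(k)g_k$ is supported in $D$ for every $k$. Then $\gamma$ satisfies \eqref{eq:sum} iff $(\varepsilon,-\gamma)$ is a solution. By (1), the sequence $\vec g$ lies outside $\A_0$, and by (2) it spans the $\F_p$-vector space $\A/\A_0$. So $[\A:\A_0]=p$.

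In general, write $n$ as a product of primes, not necessarily distinct. Carry out the preceding construction for each factor, interleave the coordinates, and let $H_k$ be the direct product of the resulting subgroups. A character is stable iff its restriction to each factor is stable. So $\A$ and $\A_0$ are the corresponding direct products, and the index is $n$. Lemma \ref{lemma:index} completes the proof.
\end{proof}

Before proving the proposition, we describe the idea. Think of $y+\sum_{k<s}\varepsilon(k)g_k$ as the error of $(\varepsilon,y)$ at stage $s$. To achieve (1), we make the error of $(\one,y)$ nonzero. To achieve (2), we try to keep the error of $(\varepsilon,0)$ proportional to a single vector $u$, and we keep including $u$ among the $g_k$, so that the relevant $\chi$ cannot detect it. The vector $u$ changes over time, but always has entry $1$ at one reserved coordinate. That coordinate plays a role like that of the special component in constructions descended from \cite{G80}. Requirements of lower priority see errors only modulo $u$. If this permanently prevents them from changing the error of some $(\one,y)$, then $\varepsilon$ is behaving like a multiple of $\one$, and (2) holds for that reason instead.

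\begin{proof}[Proof of Proposition \ref{prop:linear}]
We read the values of each $\phi_e$ modulo $p$. A \emph{candidate} is any pair $\eta=(\varepsilon,y)\in\F_p^\omega\times\F_p^\omega$. For finite $Z\subseteq\omega$, a \emph{form over $Z$} is a linear function of $\eta$, given explicitly as a linear combination of finitely many $\varepsilon(k)$ and of the $y(z)$ with $z\in Z$. We extend each $b\in\F_p^Z$ by zeros to a vector.

\medskip\noindent\emph{Workers.}
The construction is carried out by procedures called \emph{workers}. A worker $\alpha$ has a level, a finite set $Z_\alpha$, and an infinite computable set $\Omega_\alpha$ disjoint from $Z_\alpha$. It operates in rounds. In round $n$ it issues a \emph{request} $(v_n,b)$, where $v_n$ is a vector supported in $\Omega_\alpha$ and $b\in\F_p^{Z_\alpha}$. It then remains idle until it receives a \emph{reply} $\kappa_n$, which must be a form over $Z_\alpha$ with
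\begin{equation}
\label{eq:legal}
\kappa_n(\one,b)\neq0.
\end{equation}
In each even-numbered round, including round $0$, the worker immediately issues the \emph{empty request} $(0,0)$, and it ignores the reply. The programs below govern the odd-numbered rounds.

There is one worker of level $0$, the \emph{root}, with $Z=\emptyset$ and $\Omega=\omega$. We run it forever, giving it the reply $\kappa_n(\varepsilon,y)=\varepsilon(n)$ in round $n$. The vector which it requests in that round is $g_n$.

Every other worker is a \emph{child} of a worker on the preceding level, which creates it, runs it, and supplies its replies. Each worker $\alpha$ effectively partitions $\Omega_\alpha$ into a single coordinate $\tau$ and infinite sets $\Omega^0,\Omega^1,\ldots$. Its \emph{principal child} receives $\Omega^0$. Its \emph{temporary children} receive $\Omega^1,\Omega^2,\ldots$ in order of creation, and each of these has the same set $Z$ as $\alpha$. To \emph{discard} a temporary child $\beta$, the worker enumerates $\Omega_\beta$ into $D$ and never runs $\beta$ again. Nothing else enters $D$.

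When $Z_\beta=Z_\alpha$, the worker $\alpha$ may \emph{relay a round of $\beta$ with load $f$}, where $f$ is a vector. This means that it runs $\beta$ until its next request $(w,b)$, issues the request $(f+w,b)$ itself, and passes the reply on to $\beta$. Such a reply satisfies \eqref{eq:legal} for $\beta$.

\medskip\noindent\emph{The program at level $2e$.}
The worker $\alpha$ creates its principal child, with the same set $Z$, and relays its rounds forever with load $0$. After each relay it spends one more step computing $\phi_e$ on $Z_\alpha\cup\{\tau\}$. If all these values converge and $\phi_e(\tau)=0$, it inserts, once only, the request $(\bfe_\tau,\phi_e\res Z_\alpha)$.

\medskip\noindent\emph{The program at level $2e+1$.}
Let $\eta^*=(\phi_e,0)$, with undefined values read as $0$. To \emph{evaluate} a form $\kappa$, the worker $\alpha$ creates a new temporary child and relays its rounds with load $0$. After each relay it spends one more step computing the values of $\phi_e$ which occur in $\kappa(\eta^*)$. Once they have all converged, it knows $\kappa(\eta^*)$ and discards this child. The replies received during an evaluation are not themselves evaluated, and all other children remain idle in the meantime.

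The worker creates its principal child with $Z=Z_\alpha\cup\{\tau\}$, and sets $u_0=\bfe_\tau$. It maintains the form
$$\lambda(\varepsilon,y)=y(\tau)+\sum_n\kappa_n(\varepsilon,y)\,v_n(\tau),$$
where the sum is over its own completed rounds. It then performs the following cycle for $j=0,1,2,\ldots$.
\begin{enumerate}
\item Run the principal child until its next request $(w_j,b_j)$.

\item Create a temporary child and relay its rounds with load $u_j$, evaluating each reply. Stop after the first such relay and evaluation at which $\lambda(\eta^*)\neq0$, and discard the child. Let $\lambda_j$ be the current form $\lambda$, and put
$$\rho_j=\frac{\lambda_j(\one,b_j)}{\lambda_j(\eta^*)},\qquad \zeta_j=(\one,b_j)-\rho_j\eta^*.$$

\item Issue the request $(w_j,b_j\res Z_\alpha)$ and evaluate the reply. If the reply vanishes at $\zeta_j$, create a temporary child and relay its rounds with load $w_j$, evaluating each reply, until one of them does not vanish at $\zeta_j$; then discard the child.

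\item Let $\mu_j$ be the sum of the replies evaluated in Step 3, and put
$$d_j=\frac{\mu_j(\eta^*)}{\lambda_j(\eta^*)},\qquad u_{j+1}=u_j+d_jw_j,\qquad \kappa'_j=\mu_j-d_j\lambda_j.$$
Give the reply $\kappa'_j$ to the principal child.
\end{enumerate}

Each $u_j$ is supported in $\{\tau\}\cup\Omega^0$ and has $u_j(\tau)=1$. The only requests with $v_n(\tau)\neq0$ are those carrying a load $u_j$, and their replies are evaluated. So the worker does know $\lambda(\eta^*)$ when it needs to. Also, $\kappa'_j$ is a form over $Z_\alpha\cup\{\tau\}$. Since $\lambda_j(\zeta_j)=0$, and exactly one summand of $\mu_j$ is nonzero at $\zeta_j$, we have
\begin{equation}
\label{eq:reply}
\kappa'_j(\eta^*)=0,\qquad \kappa'_j(\one,b_j)=\kappa'_j(\zeta_j)=\mu_j(\zeta_j)\neq0.
\end{equation}
Thus $\kappa'_j$ satisfies \eqref{eq:legal}.

A worker which has received $n$ replies, when run, issues its next request in finite time. This follows by induction on $n$, for all workers simultaneously. Between two requests a worker performs a finite computation, apart from finitely many calls for the next request of a child. Because of the initial empty round, each child has received fewer replies than its parent, so these calls return. Therefore the sequence $g_k$ is computable and $D$ is c.e.

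\medskip\noindent\emph{Verification.}
Call a worker \emph{permanent} if it receives infinitely many replies. The root is permanent. Every permanent worker $\alpha$ has a permanent child $\beta$, arising in one of two ways.
\begin{itemize}
\item[(A)] The level of $\alpha$ is odd, all cycles are completed, and $\beta$ is the principal child.
\item[(B)] The worker $\alpha$ relays the rounds of $\beta$ forever, with a fixed load $f$ which vanishes on $\Omega_\beta$. This happens if the level is even, or if an evaluation never ends, or if the loop in Step 2 or Step 3 repeats forever.
\end{itemize}
We obtain a sequence $\alpha_0,\alpha_1,\ldots$ of permanent workers, one on each level, none of which is discarded. The sets $\Omega$ of two workers are disjoint unless one worker descends from the other. Hence the coordinate $\tau$ reserved by $\alpha_i$ never enters $D$.

A \emph{test} for a permanent worker $\alpha$ is a vector $\chi$ supported in $\Omega_\alpha-D$ such that $\chi\cdot v_n=0$ for almost all rounds $n$ of $\alpha$. A candidate $\eta=(\varepsilon,y)$ \emph{passes} $\alpha$ if every test satisfies
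\begin{equation}
\label{eq:pass}
\chi\cdot y+\sum_n\kappa_n(\eta)\,(\chi\cdot v_n)=0.
\end{equation}
The candidates passing $\alpha$ form a vector space, and those passing the root are exactly the solutions. For $\alpha=\alpha_i$ and $\beta=\alpha_{i+1}$, we claim:
\begin{enumerate}
\item[(i)] every candidate which passes $\alpha$ passes $\beta$;
\item[(ii)] if $(\varepsilon,y)$ passes $\beta$ and $y$ is a vector, then $(\varepsilon,y')$ passes $\alpha$ for some vector $y'$.
\end{enumerate}

In case (A), all of $\Omega^1,\Omega^2,\ldots$ enter $D$, so we may restrict everything to $\{\tau\}\cup\Omega^0$. On these coordinates, each vector requested in cycle $j$ is $0$, $u_j$, or $w_j$, and the last two both occur. So a vector $\chi$ supported in $\Omega_\alpha-D$ is a test for $\alpha$ iff $\chi\cdot u_j=\chi\cdot w_j=0$ for almost all $j$. Its restriction to $\Omega^0$ is then a test for $\beta$. Conversely, if $\chi'$ is a test for $\beta$, then $\chi'\cdot u_j$ is eventually equal to a constant $c$, and $\chi'-c\,\bfe_\tau$ is a test for $\alpha$.

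On $\{\tau\}\cup\Omega^0$ we have the following identity, in which the first sum is over the rounds preceding cycle $j$, and $\lambda_{-1}(\eta)=y(\tau)$:
$$y+\sum_n\kappa_n(\eta)v_n=\lambda_{j-1}(\eta)\,u_j+y\res\Omega^0+\sum_{m<j}\kappa'_m(\eta)\,w_m.$$
It is clear for $j=0$. In cycle $j$, Step 2 adds $(\lambda_j-\lambda_{j-1})(\eta)u_j$ to the left side and Step 3 adds $\mu_j(\eta)w_j$. The identity persists because
$$\lambda_j(\eta)u_j+\mu_j(\eta)w_j=\lambda_j(\eta)u_{j+1}+\kappa'_j(\eta)w_j.$$
Now take its inner product with a test $\chi$ for $\alpha$, for large $j$. The term containing $u_j$ disappears, so equation \eqref{eq:pass} for $\alpha$ and $\chi$ is the same as that for $\beta$ and $\chi\res\Omega^0$. Thus the same candidates pass $\alpha$ and $\beta$, proving (i) and (ii) in this case.

In case (B), every round of $\beta$ is relayed with the same reply, and all other vectors requested by $\alpha$ vanish on $\Omega_\beta$. So each test for $\beta$ is a test for $\alpha$, with the same equation \eqref{eq:pass}. This gives (i).

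For (ii), choose $N$ so that for $n\geq N$, the vector $v_n$ agrees outside $D$ either with $0$ or with $f+w$, where $w$ is the vector being relayed for $\beta$. This is possible because, if Step 2 or Step 3 repeats forever, then the children created for evaluations are all discarded. Let $\chi$ be a test for $\alpha$. Since $\beta$ issues infinitely many empty requests, $\chi\cdot f=0$. Hence $\chi=\chi'+\chi''$, where $\chi'$ is a test for $\beta$, while $\chi''$ vanishes on $\Omega_\beta$ and has $\chi''\cdot v_n=0$ for all $n\geq N$. Given $\eta=(\varepsilon,y)$ as in (ii), let $y'$ agree with $-\sum_{n<N}\kappa_n(\eta)v_n$ on $\Omega_\alpha-\Omega_\beta$, and with $y$ elsewhere. Since $Z_\alpha$ is disjoint from $\Omega_\alpha$, we have $\kappa_n(\varepsilon,y')=\kappa_n(\eta)$ for all $n$. So $(\varepsilon,y')$ satisfies \eqref{eq:pass} for both $\chi'$ and $\chi''$. This proves the claim.

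To prove (1), let $y=\phi_e$ be total, and consider $\alpha=\alpha_{2e}$. The vector $\bfe_\tau$ is a test for $\alpha$. For this test and the candidate $(\one,y)$, the left side of \eqref{eq:pass} equals $y(\tau)$ if $y(\tau)\neq0$. Otherwise it equals $\kappa(\one,y)=\kappa(\one,y\res Z_\alpha)$, where $\kappa$ is the reply to the inserted request, and this is nonzero by \eqref{eq:legal}. So $(\one,y)$ does not pass $\alpha$, and by (i) it is not a solution.

To prove (2), let $\varepsilon=\phi_e$ be total, and consider $\alpha=\alpha_{2e+1}$ and $\beta=\alpha_{2e+2}$. Every evaluation by $\alpha$ ends, which leaves three possibilities.
\begin{itemize}
\item All cycles are completed. By \eqref{eq:reply}, every reply to $\beta$ vanishes at $\eta^*=(\varepsilon,0)$, so $\eta^*$ passes $\beta$.

\item Step 2 repeats forever. Each relay of $\beta$ adds its reply to $\lambda$, and $\lambda(\eta^*)=0$ after each of them. So all replies to $\beta$ after the first vanish at $\eta^*$. The first request of $\beta$ is empty, so again $\eta^*$ passes $\beta$.

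\item Step 3 of cycle $j$ repeats forever. Every reply to $\beta$ vanishes at $\zeta_j=(\one-\rho_j\varepsilon,\,b_j)$, and $b_j$ vanishes on $\Omega_\beta$, so $\zeta_j$ passes $\beta$. The reply to the request $(w_j,b_j\res Z_\alpha)$ which began Step 3 vanishes at $\zeta_j$, but by \eqref{eq:legal} it does not vanish at $(\one,b_j)$. Hence $\rho_j\neq0$, and $(\varepsilon-\rho_j^{-1}\one,\,-\rho_j^{-1}b_j)$ passes $\beta$.
\end{itemize}
In each case $(\varepsilon-c\one,y)$ passes $\beta$ for some $c\in\F_p$ and some vector $y$. Applying (ii) repeatedly, we reach the root and obtain the solution required in (2).
\end{proof}

\section{Further Notes}
\label{sec:notes}

We have not given a criterion for computable categoricity which applies to every algebraic field. The computably categorical field with noncomputable orbit relation built in \cite{HKMS} fails to confirm its true conjugates, by Corollary \ref{cor:exact}. So do the fields of dimension $n>1$ in Theorem \ref{thm:dim}, by Theorem \ref{thm:main}. These last fields also limit the methods available for the general problem. By Theorem \ref{thm:Goncharov}, two computable copies of one of them are computably isomorphic as soon as they are $\Delta^0_2$-isomorphic. Their failure to be computably categorical therefore cannot be detected by any construction which, like that of Proposition \ref{prop:diag}, produces a convergent approximation to an isomorphism.

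\begin{thebibliography}{99}

\bibitem{AKMS} C.J.\ Ash, J.F.\ Knight, M.S.\ Manasse, and T.A.\ Slaman, Generic copies of countable structures, \emph{Ann.\ Pure Appl.\ Logic} \textbf{42} (1989), 195--205.

\bibitem{Chis} J.\ Chisholm, Effective model theory vs.\ recursive model theory, \emph{J.\ Symbolic Logic} \textbf{55} (1990), 1168--1191.

\bibitem{FS56} A.\ Fr\"ohlich and J.C.\ Shepherdson, Effective procedures in field theory, \emph{Philos.\ Trans.\ Roy.\ Soc.\ London Ser.\ A} \textbf{248} (1956), 407--432.

\bibitem{G80} S.S.\ Goncharov, Problem of the number of non-self-equivalent constructivizations, \emph{Algebra and Logic} \textbf{19} (1980), 401--414.

\bibitem{G82} S.S.\ Goncharov, Limit equivalent constructivizations (Russian), \emph{Trudy Inst.\ Mat.} \textbf{2}, Nauka, Novosibirsk, 1982, 4--12.

\bibitem{HKMS} D.R.\ Hirschfeldt, K.\ Kramer, R.\ Miller, and A.\ Shlapentokh, Categoricity properties for computable algebraic fields, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{367} (2015), 3981--4017; arXiv:1111.1211. Earlier abstract at \texttt{math.uchicago.edu/\textasciitilde drh/Papers/categoricity.html}.

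\bibitem{M09} R.\ Miller, $\boldsymbol d$-computable categoricity for algebraic fields, \emph{J.\ Symbolic Logic} \textbf{74} (2009), 1325--1351.

\bibitem{MPSS} R.\ Miller, B.\ Poonen, H.\ Schoutens, and A.\ Shlapentokh, A computable functor from graphs to fields, \emph{J.\ Symbolic Logic} \textbf{83} (2018), 326--348; arXiv:1510.07322.

\bibitem{MS} R.\ Miller and A.\ Shlapentokh, Computable categoricity for algebraic fields with splitting algorithms, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{367} (2015), 3955--3980; arXiv:1111.1205.

\bibitem{S87} R.I.\ Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer-Verlag, Berlin, 1987.

\end{thebibliography}

\end{document}
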